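\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}

\title{A Short Proof that the Half-Plane Spin Glass\\ Has Two or Infinitely Many Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ground state of the Edwards--Anderson spin glass is a configuration whose energy cannot be lowered by flipping finitely many spins. Arguin and Damron proved that on the half-plane $\Z\times\N$ the number of ground states is almost surely two or almost surely infinite. We give a short, self-contained proof. If there are finitely many ground states, then no coupling can be predicted accurately from the other couplings and two sampled ground states. An interface between the two would allow such a prediction. The argument never leaves the half-plane, and it requires only that the coupling distribution have no atoms.
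\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and the main result}

Let $(V,E)$ be the nearest-neighbor graph on the half-plane $V=\Z\times\N$, where $\N=\{0,1,2,\dots\}$. The edges carry independent couplings $J=(J_e)_{e\in E}$ with a common law $\lambda$ on $\R$, and we put $\nu=\lambda^{\otimes E}$. For $\sigma\in\{-1,+1\}^V$ and $e=\{u,v\}$, write $\sigma_e=\sigma_u\sigma_v$. The Edwards--Anderson (EA) model \cite{EA75} has the formal Hamiltonian $-\sum_e J_e\sigma_e$.

For $A\subseteq V$, let $\partial A$ be the set of edges in $E$ with exactly one endpoint in $A$. Flipping the spins of a finite set $A$ raises the energy by twice
\[
\En_J(\sigma,A)=\sum_{e\in\partial A}J_e\sigma_e .
\]
The set of \emph{ground states} is therefore
\[
\G(J)=\big\{\sigma\in\{-1,+1\}^V:\ \En_J(\sigma,A)\ge0\text{ for every finite }A\subset V\big\}.
\]
It is invariant under the global flip $\sigma\mapsto-\sigma$.

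\begin{thm}\label{thm:main}
Suppose that $\lambda$ has no atoms. Then either $|\G(J)|=2$ for $\nu$-almost every $J$, or $|\G(J)|=\infty$ for $\nu$-almost every $J$.
\end{thm}

This is the main theorem of Arguin and Damron \cite{AD14}, who assume in addition that the support of $\lambda$ is $\R$. Like theirs, our proof does not decide which alternative holds.

\subsection{Previous results}

For the disordered ferromagnet, Wehr \cite{W97} proved a two-or-infinity theorem, and Wehr and Woo \cite{WW98} settled the half-plane problem through first-passage percolation. For spin glasses, most results concern metastates, which are measures on $\G(J)$ obtained as limits from finite volumes. Newman and Stein \cite{NS01} showed that two distinct ground states drawn from such measures on $\Z^2$ differ along a single domain wall. Building on this, Arguin, Damron, Newman and Stein \cite{ADNS10} proved that a natural metastate on the half-plane is carried by one pair $\pm\sigma$. The recent preprint \cite{NS25} addresses uniqueness for translation-covariant metastates on $\Z^2$. A metastate need not charge all of $\G(J)$, so results of this kind do not give Theorem~\ref{thm:main}.

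The only earlier proof of the theorem that we know is the one in \cite{AD14}. It assumes that $\G(J)$ is finite and samples two ground states uniformly. A theory of critical values and critical droplets is used to bring their interface to the boundary. The measure, enlarged by the critical values, is then sent to a weak limit on $\Z^2$. There the Burton--Keane argument and the rung argument of \cite{NS01} give a contradiction, with each modification of the couplings carried through the limit by cylinder approximations.

We keep the uniform sampling and replace the remaining steps by one observation. The interface divides $V$ into infinite clusters. To each cluster we attach the cost of flipping it, defined as a lower limit over finite subsets. Changing the coupling on any boundary edge of the cluster, however distant, shifts this cost by the same amount up to sign. But a finite random variable is close in probability to a function of finitely many coordinates. So a finite cost lets us predict distant boundary couplings, which is impossible when $\G(J)$ is finite. The geometry of the half-plane supplies the clusters of finite cost.

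Several ingredients have earlier sources, although we prove all that we use. The uniform measure, Lemma~\ref{lem:constant} and the monotonicity in Lemma~\ref{lem:list} come from \cite{AD14}, where estimates similar to Lemma~\ref{lem:predict} are used to keep a coupling away from its critical value. Bounding the energy of a piece of interface by the couplings on a transversal cut, and attaching an extremal energy to a domain wall, are ideas of \cite{NS01}; see \cite{KR24} for related arguments in the monomer-dimer model. Inequality \eqref{eq:mt} is an instance of the mass transport principle \cite{BLPS99}, and it plays the role of the count of tethered domain walls in \cite{ADNS10}. Approximating a cluster property locally and then changing a distant edge is the device by which Lyons and Schramm \cite{LS99} proved that infinite percolation clusters are indistinguishable.

Section~\ref{sec:gs} contains two facts about $\G(J)$. Section~\ref{sec:measure} introduces the uniform measure and the cost of a cluster. Section~\ref{sec:main} proves the theorem.

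\section{Elementary properties of ground states}\label{sec:gs}

\subsection{Measurability}

\begin{lem}\label{lem:constant}
For every cylinder set $B\subseteq\{-1,+1\}^V$, the map $J\mapsto|\G(J)\cap B|$ is measurable. Moreover, $|\G(J)|$ is $\nu$-almost surely equal to a constant $N$ with $2\le N\le\infty$.
\end{lem}

\begin{proof}
The set $\{(J,\sigma):\sigma\in\G(J)\}$ is closed and $\{-1,+1\}^V$ is compact. Hence $\{J:\G(J)\cap B\neq\emptyset\}$ is closed for every cylinder set $B$. Take finite boxes $\Lambda_n\uparrow V$. The number of configurations on $\Lambda_n$ that extend to an element of $\G(J)\cap B$ is then measurable, and it increases to $|\G(J)\cap B|$.

The variable $|\G(J)|$ is invariant under the horizontal shift, which is ergodic for $\nu$, so it is almost surely constant. Any limit point of minimizers of the Hamiltonian in the boxes $\Lambda_n$ is a ground state, and so is its global flip. Thus $N\ge2$.
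\end{proof}

\emph{For the rest of the paper we assume that $N<\infty$.} We must show that $N=2$.

\subsection{Dependence on one coupling}

Let $J^{e,t}$ denote $J$ with the coupling at $e$ replaced by $t$.

\begin{lem}\label{lem:list}
Fix an edge $e$. For almost every choice of $(J_f)_{f\neq e}$, there is a set $U$ of at most $2N$ configurations such that $\G(J^{e,t})\subseteq U$ for $\lambda$-almost every $t$.
\end{lem}

\begin{proof}
By Fubini's theorem, for almost every such choice the set $T=\{t:|\G(J^{e,t})|=N\}$ has full $\lambda$-measure. Put $U=\bigcup_{t\in T}\G(J^{e,t})$. If $\sigma_e=+1$, then each $\En_{J^{e,t}}(\sigma,A)$ is nondecreasing in $t$. So the sets $\G(J^{e,t})\cap\{\sigma_e=+1\}$, $t\in T$, are nested. Each has at most $N$ elements, and therefore so does their union. The same holds for $\sigma_e=-1$, with the order reversed.
\end{proof}

\section{The uniform measure on ground states}\label{sec:measure}

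\subsection{Properties of the measure}

Let $\mu_J$ be the uniform measure on $\G(J)$. It is defined for almost every $J$, and it is a probability kernel by Lemma~\ref{lem:constant} and the monotone class theorem. On the space $\Omega=\R^E\times\{-1,+1\}^V\times\{-1,+1\}^V$ of triples $\omega=(J,\sigma,\sigma')$, define
\[
M(d\omega)=\nu(dJ)\,\mu_J(d\sigma)\,\mu_J(d\sigma'),
\]
and write $\E$ for its expectation. Every automorphism of the graph preserves $\nu$ and maps ground states to ground states. Hence $M$ is invariant under horizontal translations and under the reflection $(x,y)\mapsto(-x,y)$.

A measurable function on $\Omega$ \emph{does not depend on $J_e$} if it is a function of $\sigma$, $\sigma'$ and $(J_f)_{f\ne e}$. Put
\[
Q(\e)=\sup_{s\in\R}\lambda([s-\e,s+\e]).
\]
Since $\lambda$ has no atoms, its distribution function is uniformly continuous, so $Q(\e)\to0$ as $\e\to0$.

\begin{lem}\label{lem:predict}
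If $Y:\Omega\to[-\infty,\infty]$ does not depend on $J_e$, then for every $\e>0$,
\[
M\big(|J_e\sigma_e+Y|\le\e\big)\le4Q(\e).
\]
\end{lem}

\begin{proof}
Condition on $(J_f)_{f\neq e}$ and take $U$ from Lemma~\ref{lem:list}. The conditional probability is at most
\[
\frac1{N^2}\sum_{\sigma,\sigma'\in U}\lambda\big\{t:\ |t\sigma_e+Y(J,\sigma,\sigma')|\le\e\big\}\le\frac{(2N)^2}{N^2}\,Q(\e).\qedhere
\]
\end{proof}

\subsection{Properties of the clusters}

The \emph{interface} is the set of edges $e$ with $\sigma_e\neq\sigma'_e$. The connected components of the graph that remains when these edges are deleted are called \emph{clusters}. They are determined by $(\sigma,\sigma')$, and $C_v$ denotes the one containing $v$. If $C$ is a cluster, then $\sigma_e=-\sigma'_e$ for all $e\in\partial C$.

\begin{lem}\label{lem:infinite}
Almost surely, all clusters are infinite.
\end{lem}

\begin{proof}
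For a finite cluster $C$, the numbers $\En_J(\sigma,C)$ and $\En_J(\sigma',C)$ are nonnegative and opposite, so they vanish. Thus some nonempty finite sum $\sum\pm J_e$ over distinct edges is zero. There are countably many such sums, and each vanishes with probability zero.
\end{proof}

Define the \emph{cost} of the cluster of $v$ by
\begin{equation}\label{eq:cost}
a_v=\sup_{K\subseteq C_v}\ \inf_{K\subseteq A\subseteq C_v}\En_J(\sigma,A),\qquad K,A\text{ finite}.
\end{equation}
This formula defines a measurable function on all of $\Omega$, with values in $[-\infty,\infty]$. Note that $a_u=a_v$ when $u\in C_v$. For a finite subset $A$ of a cluster $C$, put
\[
\cut(A)=\sum_{e\in\partial A\setminus\partial C}|J_e| .
\]

\begin{lem}\label{lem:cut}
Let $\sigma,\sigma'\in\G(J)$. Then $a_v\ge0$. If every finite subset of $C_v$ is contained in a finite set $A\subseteq C_v$ with $\cut(A)\le c$, then $a_v\le2c$.
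\end{lem}

\begin{proof}
For finite $A\subseteq C_v$,
\[
0\le\En_J(\sigma,A)\le\En_J(\sigma,A)+\En_J(\sigma',A)\le2\cut(A),
\]
because the terms from $\partial C_v$ cancel in the sum of the two energies.
\end{proof}

The two parts of the next lemma will be played against each other.

\begin{lem}\label{lem:key}
Let $v\in V$ and $\e>0$.
\begin{enumerate}
\item[(a)] There is a real random variable $Z$, depending on finitely many coordinates of $\omega$, such that
\[
M\big(a_v<\infty,\ |a_v-Z|>\e\big)\le\e .
\]
\item[(b)] For every edge $e$ and every real random variable $Z$ that does not depend on $J_e$,
\[
M\big(e\in\partial C_v,\ |a_v-Z|\le\e\big)\le4Q(\e).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Under any probability measure on a countable product space, the functions of finitely many coordinates are dense for convergence in probability. Applying this to $a_v\mathbf 1_{\{|a_v|<\infty\}}$, and recalling that $a_v\geq0$ almost surely, gives (a).

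For (b), suppose that $e\in\partial C_v$. The infimum in \eqref{eq:cost} is nondecreasing in $K$, so we may restrict the supremum to sets $K$ that contain the endpoint of $e$ in $C_v$. Then $e\in\partial A$ for every admissible $A$, and hence
\[
a_v(J,\sigma,\sigma')=J_e\sigma_e+a_v(J^{e,0},\sigma,\sigma').
\]
Now apply Lemma~\ref{lem:predict} with $Y=a_v(J^{e,0},\sigma,\sigma')-Z$.
\end{proof}

\section{The main result on the half-plane}\label{sec:main}

\subsection{Preliminaries}

Write $\ell_h=\Z\times\{h\}$ for the row at height $h$. The \emph{weight} $w(x,k)$ of a vertex $(x,k)$ is the sum of $|J_e|$ over all edges with an endpoint in the vertical segment $\{x\}\times\{0,\dots,k\}$. Planarity enters through the following fact.

\begin{lem}\label{lem:planar}
Let $m<x<n$, and let $P$ be a finite walk in $V$ from $(m,0)$ to $(n,0)$. Every connected set of vertices that contains $(x,0)$ and is disjoint from $P$ is finite.
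\end{lem}

\begin{proof}
Erase the loops of $P$ and join its ends by a semicircle below the horizontal axis. This gives a Jordan curve. The downward ray from $(x,0)$ crosses the curve exactly once, so $(x,0)$ lies inside it. A path in $V$ from $(x,0)$ that avoids $P$ does not meet the curve, and so it stays inside.
\end{proof}

\subsection{Clusters are unbounded in both horizontal directions}

\begin{prop}\label{prop:unbounded}
Almost surely, for every cluster $C$ and all $k,L\in\N$, the set
\begin{equation}\label{eq:light}
\{x\in\Z:\ (x,k)\in C,\ w(x,k)\le L\}
\end{equation}
is either empty or unbounded both above and below.
\end{prop}

\begin{proof}
Fix $k$ and $L$. If the set \eqref{eq:light} has a least element $x$, call $(x,k)$ the \emph{root} of $C$. Let $r=(0,k)$, and let $R$ be the event that $r$ is the root of its cluster. By translation and reflection invariance, it suffices to prove that $M(R)=0$.

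Call a random set $S\subseteq V$ \emph{covariant} if translating $\omega$ horizontally translates $S$ in the same way. For such a set and any $h\in\N$,
\begin{equation}\label{eq:mt}
\begin{aligned}
\E\big[\mathbf 1_R\,|C_r\cap S\cap\ell_h|\big]
&=\sum_{x\in\Z}M\big(r\text{ is the root of }C_{(x,h)},\ (x,h)\in S\big)\\
&=\sum_{x\in\Z}M\big((-x,k)\text{ is the root of }C_{(0,h)},\ (0,h)\in S\big)\\
&\le M\big((0,h)\in S\big),
\end{aligned}
\end{equation}
since a cluster has at most one root. We apply this to three sets $S$.

\medskip
\noindent\emph{Step 1: $a_r<\infty$ almost surely on $R$.}
Taking $S=V$ shows that, almost surely on $R$, the cluster $C_r$ meets each row in a finite set. Hence the sets $A_h=C_r\cap(\ell_0\cup\dots\cup\ell_h)$ are finite, and they increase to $C_r$. Every edge of $\partial A_h\setminus\partial C_r$ goes upward from a vertex of $C_r\cap\ell_h$.

Let $t>0$. By \eqref{eq:mt} with $S=V$ and Markov's inequality,
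\[
M\big(R,\ |C_r\cap\ell_h|>t\big)\le1/t .
\]
Next let $S$ be the set of vertices whose upward edge $e$ has $|J_e|>t$. By \eqref{eq:mt},
\[
M\big(R,\ C_r\cap S\cap\ell_h\ne\emptyset\big)\le\lambda(\R\setminus[-t,t]).
\]
With $\delta(t)=1/t+\lambda(\R\setminus[-t,t])$, it follows that for every $h$,
\[
M\big(R,\ \cut(A_h)\le t^2\big)\ge M(R)-\delta(t).
\]
By the reverse Fatou lemma, these events occur for infinitely many $h$ with probability at least $M(R)-\delta(t)$. In that case $a_r\le2t^2$ by Lemma~\ref{lem:cut}. Since $\delta(t)\to0$ as $t\to\infty$, the claim follows.

\medskip
\noindent\emph{Step 2: $M(R)=0$.}
Let $\e>0$. By Step 1 and Lemma~\ref{lem:key}(a), there is a real function $Z$ of finitely many coordinates with
\begin{equation}\label{eq:good}
M\big(R,\ |a_r-Z|\le\e\big)\ge M(R)-\e .
\end{equation}
Choose $h>k$ so large that $Z$ involves no coupling on a horizontal edge of $\ell_h$. Let $Z_x$ be the translate of $Z$ by $(x,0)$, that is, $Z$ evaluated on $\omega$ recentered at $(x,0)$. For a vertex $u$, let $e(u)$ be the edge joining $u$ to its left neighbor, and put
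\[
Z^*_u=\begin{cases}Z_x&\text{if $C_u$ has root $(x,k)$,}\\ 0&\text{if $C_u$ has no root.}\end{cases}
\]
Consider the covariant set
\[
S=\big\{u\in V:\ e(u)\in\partial C_u,\ |a_u-Z_u^*|\le\e\big\}.
\]
Roots are determined by the spins and by the couplings on edges with an endpoint at height at most $k$. So for $u=(0,h)$, the variable $Z_u^*$ does not depend on $J_{e(u)}$. Lemma~\ref{lem:key}(b) gives $M((0,h)\in S)\le4Q(\e)$.

On the other hand, almost surely on the event in \eqref{eq:good}, the cluster $C_r$ is infinite and meets each row in a finite set. It is connected and contains $r$, so it meets $\ell_h$. Its leftmost vertex $u$ in that row satisfies $e(u)\in\partial C_u$, $a_u=a_r$ and $Z^*_u=Z$. Thus $u\in S$, and \eqref{eq:mt} yields
\[
M(R)-\e\le\E\big[\mathbf 1_R\,|C_r\cap S\cap\ell_h|\big]\le4Q(\e).
\]
Letting $\e\to0$ gives $M(R)=0$.
\end{proof}

\subsection{Finishing the proof}

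Let $o=(0,0)$.

\begin{lem}\label{lem:bottom}
Almost surely, $\ell_0\subseteq C_o$, and either $C_o=V$ or $a_o<\infty$.
\end{lem}

\begin{proof}
We work on the almost sure event on which $\sigma,\sigma'\in\G(J)$ and the conclusions of Lemma~\ref{lem:infinite} and Proposition~\ref{prop:unbounded} hold.

Suppose that $(x,0)\notin C_o$. By the proposition with $k=0$ and $L\ge w(o)$, there are $m<x<n$ with $(m,0),(n,0)\in C_o$. Join these vertices by a path in $C_o$. Lemma~\ref{lem:planar} shows that the cluster of $(x,0)$ is finite, a contradiction. So $\ell_0\subseteq C_o$.

Now suppose that there is a cluster $D\neq C_o$. Pick $(x,k)\in D$ and an integer $L\ge w(x,k)$. Let $K\subset C_o$ be finite. After enlarging $K$, we may assume that it is connected and contains $o$. By the proposition, there are $m<0<n$ such that $(m,k)$ and $(n,k)$ belong to $D$ and have weight at most $L$, and such that $K$ lies strictly between the columns $m$ and $n$. Put $I=\{m,n\}\times\{0,\dots,k\}$, and let $A$ be the connected component of $o$ in $C_o\setminus I$. Then $K\subseteq A$.

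Consider a walk that goes straight up from $(m,0)$ to $(m,k)$, then inside $D$ to $(n,k)$, and then straight down to $(n,0)$. It avoids $A$, so $A$ is finite by Lemma~\ref{lem:planar}. Each edge of $\partial A\setminus\partial C_o$ has an endpoint in $I$, so
\[
\cut(A)\le w(m,k)+w(n,k)\le2L .
\]
Since $L$ does not depend on $K$, Lemma~\ref{lem:cut} gives $a_o\le4L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an edge $e$ and $\e>0$, and take $Z$ from Lemma~\ref{lem:key}(a) with $v=o$. Let $f$ be a horizontal translate of $e$ so far away that $Z$ does not depend on $J_f$. By Lemma~\ref{lem:bottom}, $C_o$ is almost surely the cluster of every vertex of $\ell_0$, so translation invariance gives $M(e\in\partial C_o)=M(f\in\partial C_o)$. By the same lemma, $a_o<\infty$ almost surely on $\{f\in\partial C_o\}$. The two parts of Lemma~\ref{lem:key} now give
\[
\begin{aligned}
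M(e\in\partial C_o)&\le M\big(a_o<\infty,\ |a_o-Z|>\e\big)+M\big(f\in\partial C_o,\ |a_o-Z|\le\e\big)\\
&\le\e+4Q(\e).
\end{aligned}
\]
Letting $\e\to0$, we see that $\partial C_o$ is almost surely empty, that is, $C_o=V$. The product $\sigma_v\sigma'_v$ is constant on each cluster, so $\sigma'=\pm\sigma$ almost surely. By the definition of $M$, this event has probability $2/N$. Hence $N=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD14} L.-P. Arguin and M. Damron, On the number of ground states of the Edwards--Anderson spin glass model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014), 28--62. arXiv:1110.6913.

\bibitem{ADNS10} L.-P. Arguin, M. Damron, C. M. Newman and D. L. Stein, Uniqueness of ground states for short-range spin glasses in the half-plane. \emph{Comm. Math. Phys.} \textbf{300} (2010), 641--657.

\bibitem{BLPS99} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} \textbf{9} (1999), 29--66.

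\bibitem{EA75} S. F. Edwards and P. W. Anderson, Theory of spin glasses. \emph{J. Phys. F} \textbf{5} (1975), 965--974.

\bibitem{KR24} K. Krishnan and G. Ray, Uniqueness and CLT for the ground state of the disordered monomer-dimer model on $\Z^d$. arXiv:2406.13089.

\bibitem{LS99} R. Lyons and O. Schramm, Indistinguishability of percolation clusters. \emph{Ann. Probab.} \textbf{27} (1999), 1809--1836.

\bibitem{NS01} C. M. Newman and D. L. Stein, Are there incongruent ground states in 2D Edwards--Anderson spin glasses? \emph{Comm. Math. Phys.} \textbf{224} (2001), 205--218.

\bibitem{NS25} C. M. Newman and D. L. Stein, Ground state excitations and energy fluctuations in short-range spin glasses. arXiv:2510.27507.

\bibitem{W97} J. Wehr, On the number of infinite geodesics and ground states in disordered systems. \emph{J. Stat. Phys.} \textbf{87} (1997), 439--447.

\bibitem{WW98} J. Wehr and J. Woo, Absence of geodesics in first-passage percolation on a half-plane. \emph{Ann. Probab.} \textbf{26} (1998), 358--367.

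\end{thebibliography}

\end{document}
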